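# Parallel tomography of the complete QND measurement of a multi-qubit device

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel tomography of quantum non-demolition (QND) measurements reconstructs the readout of single qubits and of pairs. We prove that two consecutive measurements with random single-qubit gates suffice to reconstruct the readout of all $N$ qubits in diamond norm, including coherent errors and post-measurement states, provided that crosstalk lies below a size-independent threshold. The crosstalk may have unknown structure and may act through unobserved degrees of freedom. No trusted detector is needed, and preparation errors enter only through a gauge. Accuracy $\varepsilon$ requires $(N/\varepsilon)^{2+\Theta(p)}$ shots, where $p$ quantifies the crosstalk and tends to zero with its strength. The matching lower bound holds for all adaptive ancilla-free protocols. Post-processing takes polynomial time on any known graph of bounded degree.

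## Introduction

A QND measurement returns an outcome and leaves the system available for further use [1]. In superconducting processors it is performed on many qubits at once, each coupled to its own resonator [2]. Its errors affect both the outcomes and the remaining state, and crosstalk correlates them across the chip.

Tomography can resolve these errors [3,4]. Pereira, García-Ripoll and Ramos [5] parallelized QND measurement tomography (QND-MT) and demonstrated it on seven qubits. Their protocol gives one- and two-qubit Choi matrices and heuristic measures of crosstalk. It gives no guarantee for the joint measurement of the register, whose full tomography takes $18^N$ circuits. Without structural assumptions, an exponential cost is unavoidable [6].

Several scalable alternatives exist. Cycle benchmarking treats mid-circuit measurements with Pauli-twirled noise [7]. Overlapping detector tomography treats outcome statistics [8]. Hamilton et al. [9] approximated assignment matrices by a cumulant expansion, and related truncations have been used for gates [10]. Efficient algorithms with global guarantees cover shallow unitary circuits [11], Lindbladians acting on the observed qubits alone [12], and locally reversible mixed states [13].

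The closest result is that of Liu and Wild [14]. They learn a one-dimensional channel with decaying conditional mutual information from polynomially many shots, using trusted preparation and readout. Their error is the trace distance between Choi states. They note that converting it to the worst-case diamond distance can cost a factor $2^N$, which they avoid for Pauli channels.

In this work we obtain a diamond-norm guarantee for the complete measurement, on any geometry and for non-Pauli errors, with the unknown measurement as the only detector. Our hypothesis, weak crosstalk, differs from that of Ref. [14], and we derive the required decay of correlations from a microscopic model. We also prove a lower bound of the same form. The main tool is a stability inequality for the cumulants of an instrument that contains no dimensional factor. All results are analytical, and the proofs are in Methods.

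## Results

### QND measurement of a register with weak crosstalk

Write $[N]=\{1,\dots,N\}$. A measurement with outcomes $n\in\{0,1\}^N$ is an instrument

$$\mathcal M(\rho)=\sum_n |n\rangle\langle n|\otimes\mathcal E_n(\rho),$$

whose output at each site is a classical bit and a qubit. For $S\subseteq[N]$, the reduced instrument $\mathcal M_S$ is obtained by feeding maximally mixed states to the other sites and discarding their outputs. We set $\mathcal M_\emptyset=1$. Throughout, $\|\cdot\|$ is the diamond norm.

We model the readout as follows. Site $i$ has a Hilbert space of arbitrary finite dimension, which can hold a resonator, higher levels, a bath and a record. An arbitrary channel embeds qubit $i$ in this space. The sites then evolve for a finite time under

$$\mathcal L(t)=\sum_i\mathcal L_i(t)+\sum_{|X|\ge2}\mathcal L_X(t),$$

where each term is a piecewise continuous Lindblad generator on the indicated sites. Finally, an arbitrary channel at each site outputs the bit and the qubit.

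The on-site terms can have any strength. Crosstalk is measured by $J_X=\int\|\mathcal L_X(t)\|\,dt$. We make three assumptions.

**(A1)** For a known $p\in(0,1)$ and every site $i$,

$$\sum_{X\ni i}16^{|X|}J_X^{\,p}\le\frac1{20}.$$

**(A2)** Each single-qubit instrument $\mathcal M_{\{i\}}$ has readout fidelity $F_i\ge3/4$. Every use applies the same instrument $\mathcal M$.

**(A3)** Single-qubit Clifford gates are exact. The initial state is an unknown product $\bigotimes_i\rho_i$ with $\mu_i=\mathrm{Tr}(\sigma_z\rho_i)\ge1/2$.

For example, suppose each site has at most $D$ pair couplings, each of strength at most $g<1/(5120D)$. Then (A1) holds with $p=\ln(5120D)/\ln(1/g)$. Sufficiently weak pair couplings decaying as $r^{-\alpha}$ on a $d$-dimensional lattice satisfy (A1) for any given $p\in(d/\alpha,1)$.

To describe prior knowledge, fix a connected graph on $[N]$, of maximum degree $\Delta$, in which every $X$ with $J_X>0$ is connected. If nothing is known, take the complete graph. Let $s(B)\ge|B|$ be the smallest size of a connected set containing $B$.

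### Cumulants and crosstalk quantification

Following the usual moment–cumulant relation [9,15], define maps $\kappa_B$, for nonempty $B$, by

$$\mathcal M_S=\sum_{\pi}\bigotimes_{B\in\pi}\kappa_B ,\tag{1}$$

where $\pi$ runs over the partitions of $S$. Thus $\kappa_{\{i\}}=\mathcal M_{\{i\}}$ and $\kappa_{\{i,j\}}=\mathcal M_{\{i,j\}}-\mathcal M_{\{i\}}\otimes\mathcal M_{\{j\}}$. The second difference is the one on which the Choi correlation of Ref. [5] is based.

**Lemma 1 (stability).** *For any instrument and any maps $e_B$,*

$$\Big\|\sum_\pi\bigotimes_{B\in\pi}(\kappa_B+e_B)-\mathcal M\Big\|\le\exp\Big(\sum_B\|e_B\|\Big)-1,$$

*where $\pi$ runs over the partitions of $[N]$.*

In particular, the error of treating all readouts as independent is at most $\exp(\sum_{|B|\ge2}\|\kappa_B\|)-1$. This gives an operational meaning to pair correlations and identifies the higher-order terms they omit. Those terms are controlled by the next lemma.

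**Lemma 2 (decay).** *Under (A1), for every $i$,*

$$\sum_{B\ni i,\ |B|\ge2}4^{s(B)}\|\kappa_B\|^p\le\frac18.\tag{2}$$

### Parallel reconstruction of the complete instrument

A *label* on $S$ is a triple $a=(P,K,R)$. Here $P$ and $R$ are Pauli strings on the input and output qubits, and $K\subseteq S$. Write $Z_K$ for the product of $\sigma_z$ over $K$. A map $\Phi$ on $S$ is specified by its $32^{|S|}$ coefficients

$$\Phi[a]=2^{-|S|}\,\mathrm{Tr}\big[(Z_K\otimes R)\,\Phi(P)\big],$$

where $Z_K$ acts on the outcome bits.

Given $\varepsilon,\delta\in(0,1)$, set

$$k=\Big\lceil p\log_4\frac N\varepsilon\Big\rceil,\qquad \eta=\Big(\frac{\varepsilon}{10\cdot8^kN}\Big)^{\frac1{1-p}},\qquad\theta=\frac{\eta}{3\cdot2^k}.$$

Let $\mathcal F$ consist of $\emptyset$ and all $B$ with $s(B)\le k$. This family is closed under taking subsets. The protocol has four steps.

1. In each shot, draw independent uniform single-qubit Clifford gates $V_i,U_i$. Apply $\bigotimes V_i$, measure to obtain $n$, apply $\bigotimes U_i$, and measure again to obtain $m$.

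2. For each label $a$ on a set in $\mathcal F$, compute the average $\bar y_a$ over shots of
$$y_a=\prod_{i\in K}(-1)^{n_i}\prod_{i\in\mathrm{supp}P}\tfrac32\mathrm{Tr}(P_iV_i\sigma_zV_i^\dagger)\prod_{i\in\mathrm{supp}R}(-1)^{m_i}\tfrac32\mathrm{Tr}(R_iU_i^\dagger\sigma_zU_i).$$

3. Divide $\bar y_a$ by $\bar y_{(Z_A,A,I)}$, where $A=\mathrm{supp}R$. Use these ratios as the coefficients of the reduced instruments, and solve Eq. (1) for the cumulants on $\mathcal F$.

4. Set to zero every cumulant coefficient of modulus at most $2\theta$, and every cumulant outside $\mathcal F$. Output the resulting list $\hat\kappa_B$, which defines $\hat{\mathcal M}=\sum_\pi\bigotimes_{B\in\pi}\hat\kappa_B$.

Step 2 is a process shadow estimator [16]. Step 3 is the calibration used in robust shadows and twirled readout [17], here supplied by the first measurement of the same circuit. Step 4 is hard thresholding [18].

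As in gate set tomography, preparation errors leave a gauge freedom [19]. Let $G=\bigotimes G_i$, where $G_i$ fixes $I$ and multiplies $\sigma_x,\sigma_y,\sigma_z$ by $\mu_i$. It acts trivially on outcome bits. Replacing $(\rho,\mathcal M)$ by $(G^{-1}\rho,G^{-1}\mathcal MG)$ changes no probability in any circuit of single-qubit gates and measurements. If the $\mu_i$ are known, the gauge can be removed.

**Theorem 1.** *Assume (A1)–(A3). With*

$$T=O_p\!\Big((N/\varepsilon)^{\,2+16p/(1-p)}\,\log(2/\delta)\Big)$$

*shots, the protocol satisfies $\|G\hat{\mathcal M}G^{-1}-\mathcal M\|\le\varepsilon$ with probability at least $1-\delta$. Post-processing takes $T\,\mathrm{poly}(N)\,(2\Delta)^{O(k)}$ arithmetic operations.*

The bound covers every input state, including states entangled across the register and with a reference. It is independent of the dimension of the unobserved systems.

### Scaling on larger devices

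The bound on the number of shots does not depend on the graph. Post-processing is polynomial for bounded $\Delta$ and quasi-polynomial when the couplings are unknown.

On a chain, $\hat{\mathcal M}$ is a matrix product operator of bond dimension at most $33^{k-1}\le(N/\varepsilon)^{3p}$. To see this, choose each block of $\pi$ and its label at the block's leftmost site. The bond then records, for each of the next $k-1$ sites, either one of 32 labels or that the site is free.

The excess of the exponent over 2 is necessary. Call a protocol *ancilla-free* if no quantum system other than the register is kept during a use of $\mathcal M$. Between uses, it may apply arbitrary adaptively chosen operations, including entangling gates and ideal measurements. Our protocol and that of Ref. [5] are of this kind.

**Theorem 2.** *Fix $p\in(0,1)$. Let $N\ge N_0(p)$ and $2^{-N}\le\varepsilon\le1/2$. Suppose an ancilla-free protocol learns every instrument satisfying (A1) and (A2) to diamond error $\varepsilon$, with probability at least $2/3$. Then it needs at least $(N/\varepsilon)^{2+p/6}$ uses. This holds even on a known chain with perfect preparation.*

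For $p\le1/2$, the optimal exponent therefore lies between $2+p/6$ and $2+32p$.

### Fidelity and QND-ness of the register

The readout fidelity and QND-ness of the register are [5]

$$F=2^{-N}\sum_n\mathrm{Tr}\,\mathcal E_n(|n\rangle\langle n|),\qquad Q=2^{-N}\sum_n\langle n|\mathcal E_n(|n\rangle\langle n|)|n\rangle .$$

At a fixed error rate per qubit they are typically exponentially small, so direct sampling is inefficient.

**Corollary.** *Assume (A1)–(A3), that the $\mu_i$ are known, and that each qubit has QND-ness $Q_i\ge1/2$. Then $\mathrm{poly}(N/\varepsilon)\log(2/\delta)$ shots determine $F$ and $Q$ to relative error $\varepsilon$, with probability at least $1-\delta$.*

## Discussion

We have shown that the two-measurement circuit of QND-MT determines the complete readout of a weakly coupled register at polynomial cost. This extends the characterization of Ref. [5] from pairs to the whole device, with a worst-case error bound. Lemmas 1 and 2 do not use the measurement structure, so they apply equally to gate layers and idle channels.

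The result has several limits.

- The constants are not optimized. Condition (A1) is far stricter than the percent-level correlations reported in Ref. [5], and we make no claim about that device.
- Each shot uses fresh random gates, so the number of distinct circuits is not constant.
- Gate errors, memory between measurements, and leakage that outlasts a measurement are excluded.
- The estimate need not be completely positive. Once the gauge is fixed, the nearest instrument is within $2\varepsilon$ of $\mathcal M$, but we give no efficient way to find it. Nor do we give a general algorithm for evaluating global quantities from the output.

Natural next questions are whether polynomial time is possible for unknown couplings, and how much quantum memory can lower the exponent.

## Methods

### Algebra of reduced instruments and proof of Lemma 1

Consider families $x=(x_S)_{S\subseteq[N]}$, where $x_S$ maps the qubits of $S$ to their bits and qubits, and $x_\emptyset$ is a scalar. Define

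$$(xy)_S=\sum_{A\subseteq S}x_A\otimes y_{S\setminus A}.$$

Tensor factors are labelled by sites, so this algebra is commutative. Elements with $x_\emptyset=0$ are nilpotent. For them, $e^x$, $\log(1+x)$ and $(1+x)^{-1}$ are finite sums obeying the usual identities.

With $\mathbf m=(\mathcal M_S)_S$, Eq. (1) reads $\mathbf m=e^\kappa$. Separating the block that contains $i\in S$ gives

$$\mathcal M_S=\sum_{i\in B\subseteq S}\kappa_B\otimes\mathcal M_{S\setminus B}.\tag{3}$$

To prove Lemma 1, write $e$ for the family $(e_B)$ with $e_\emptyset=0$. Then $\exp(\kappa+e)-\mathbf m=\mathbf m\,(\exp(e)-1)$. Its component on $[N]$ is

$$\sum_{S\neq\emptyset}\mathcal M_{[N]\setminus S}\otimes\exp(e)_S.\tag{4}$$

Every reduced instrument is a channel and has norm 1. The norm $\sum_S\|x_S\|$ is submultiplicative, so $\sum_{S\ne\emptyset}\|\exp(e)_S\|\le\exp(\sum_B\|e_B\|)-1$. ∎

### Proof of Lemma 2

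We use a polymer expansion, as in work on short-time dynamics [20], and Dobrushin's induction on ratios of partition functions [21]. Here the weights belong to the algebra above, and their norms are summed to the power $p$.

*Step 1: polymers.* For a family $\Gamma$ of supports $X$ with $J_X>0$, let $\Lambda[\Gamma]$ be the propagator that retains all on-site terms and only the crosstalk terms in $\Gamma$. Put

$$\Lambda^\Gamma=\sum_{\Gamma'\subseteq\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}\Lambda[\Gamma'].$$

The full propagator is $\sum_\Gamma\Lambda^\Gamma$. In the Dyson series around the on-site evolution, $\Lambda^\Gamma$ collects the terms in which exactly the members of $\Gamma$ occur. The on-site propagators are channels, so

$$\|\Lambda^\Gamma\|\le\prod_{X\in\Gamma}(e^{J_X}-1).$$

Call two supports adjacent if they overlap. By its definition, $\Lambda^\Gamma$ factorizes over the connected components of $\Gamma$. Each component's factor is a combination of channels whose coefficients sum to zero, so its output is traceless.

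Let $W_\gamma$ be the sum of these factors over all connected families with union $\gamma$, composed with the initial and final on-site channels. Only sets $\gamma$ that are connected in the graph occur. With $\mathcal M_i^0$ the crosstalk-free instrument of site $i$,

$$\mathcal M=\sum_{\{\gamma\}\ \mathrm{disjoint}}\ \bigotimes_\gamma W_\gamma\otimes\bigotimes_{i\notin\cup\gamma}\mathcal M_i^0.\tag{5}$$

*Step 2: polymer weights.* Let $\omega_X=(27/2)^{|X|}(e^{J_X}-1)^p$. By (A1), $J_X\le1$, so $\omega_X\le2(27/2)^{|X|}J_X^p$.

For a site $i$, sum $\prod_{X\in\Gamma}\omega_X$ over the empty family and all connected families that cover $i$ and have at most $r$ members. Let $v_r$ be the maximum of this sum over $i$, so $v_0=1$.

Remove from such a family all members containing $i$. Each remaining component meets a removed member $X$ at a site $j\ne i$, and we assign it to one such pair $(X,j)$. Components have disjoint supports, so no pair receives two. If $v_r\le10/9$, it follows that

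$$v_{r+1}\le\max_i\prod_{X\ni i}\big(1+\omega_Xv_r^{|X|-1}\big)\le\max_i\exp\Big(2\sum_{X\ni i}15^{|X|}J_X^p\Big)\le e^{1/10}<\frac{10}9.$$

This bound therefore holds for all $r$. Subtracting the empty family and using $(x+y)^p\le x^p+y^p$ gives

$$\sum_{\gamma\ni i}(27/2)^{|\gamma|}\|W_\gamma\|^p\le\frac19.\tag{6}$$

*Step 3: partition functions.* Let $w_\gamma$ be the family of reductions of $W_\gamma$ to subsets of $\gamma$. Each has norm at most $\|W_\gamma\|$, and $(w_\gamma)_\emptyset=0$ by tracelessness.

Regard $\mathcal M_i^0$ as a family supported on $\{i\}$. Its square is zero, so $(1+\mathcal M_i^0)^{-1}=1-\mathcal M_i^0$. For $L\subseteq[N]$ and a formal variable $t$, define

$$z_\gamma=w_\gamma\prod_{i\in\gamma}(1-\mathcal M_i^0),\qquad \Xi_L=\sum_{\substack{\{\gamma\}\ \mathrm{disjoint}\\ \gamma\subseteq L}}\ \prod_\gamma t^{|\gamma|}z_\gamma .$$

Reducing Eq. (5) to every subset gives $\mathbf m=\Xi_{[N]}\prod_i(1+\mathcal M_i^0)$ at $t=1$. Hence $\kappa_B=(\log\Xi_{[N]})_B$ at $t=1$ whenever $|B|\ge2$.

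For a polynomial $x=\sum_\ell t^\ell x^{(\ell)}$, put

$$|x|_*=\sum_{\ell,S}4^\ell\|x_S^{(\ell)}\|^p.$$

This quantity is subadditive and submultiplicative. Since $\|(z_\gamma)_S\|\le2^{|S|}\|W_\gamma\|$, summing over $S\subseteq\gamma$ gives $|t^{|\gamma|}z_\gamma|_*\le12^{|\gamma|}\|W_\gamma\|^p$.

*Step 4: induction.* For $i\in L$, let $u_{L,i}=\Xi_L/\Xi_{L\setminus i}-1$. We prove two claims by induction on $|L|$:

- (i) $|u_{L,i}|_*\le1/9$.
- (ii) The coefficient of $t^\ell$ in $u_{L,i}$ vanishes on $B$ unless $B\cup\{i\}$ lies in a connected set of at most $\ell$ sites.

Separating the polymer that contains $i$ gives

$$u_{L,i}=\sum_{i\in\gamma\subseteq L}t^{|\gamma|}z_\gamma\,\frac{\Xi_{L\setminus\gamma}}{\Xi_{L\setminus i}} .$$

The quotient telescopes into $|\gamma|-1$ factors $(1+u_{L',j})^{-1}$, with $j\in\gamma$ and $|L'|<|L|$. By the geometric series, each factor has $|\cdot|_*\le9/8$. Equation (6) now proves (i).

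On expanding these series, every term consists of the connected set $\gamma$ and further connected sets that meet it. Their union is connected, and its size is at most the total power of $t$. This proves (ii).

Property (ii) passes to $\log(1+u_{[N],i})$. Property (i) gives $|\log(1+u_{[N],i})|_*\le\sum_{j\ge1}9^{-j}=1/8$.

Finally, $\log\Xi_{[N]\setminus i}$ has no component containing $i$. For $B\ni i$ with $|B|\ge2$, we thus have $\kappa_B=(\log(1+u_{[N],i}))_B$ at $t=1$, and only powers $\ell\ge s(B)$ contribute. Equation (2) follows. ∎

### Self-calibration

Coefficients multiply under tensor products. Moreover,

$$\Phi(\rho)=\sum_a\Phi[a]\,\mathrm{Tr}(P\rho)\,\frac{Z_K\otimes R}{4^{|S|}},$$

and each elementary map in this sum has norm 1. Writing $|\Phi|_\infty=\max_a|\Phi[a]|$, we obtain

$$|\Phi|_\infty\le\|\Phi\|\le32^{|S|}|\Phi|_\infty.\tag{7}$$

For a uniform single-qubit Clifford $V$ and $P,P'\in\{\sigma_x,\sigma_y,\sigma_z\}$, Schur orthogonality gives

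$$\mathbb E\big[\tfrac32\mathrm{Tr}(PV\sigma_zV^\dagger)\,VP'V^\dagger\big]=\delta_{P',\sigma_z}P.$$

Also, $\mathbb E[VP'V^\dagger]=0$. Let $\mu_A=\prod_{i\in A}\mu_i$ and $\lambda_A=\mathcal M_A[(Z_A,A,I)]$.

By these identities, the weighted average of the input state in step 2 is $\mu_{\mathrm{supp}P}P/2^N$. Next, expand in Pauli strings the observable that gives the parity of $m$ on $A=\mathrm{supp}R$. Only its $Z_A$ term survives the weighted average over the $U_i$, which yields $\lambda_AR$. Hence

$$\mathbb E\,y_a=\mu_{\mathrm{supp}P}\,\lambda_A\,\mathcal M_S[a],\qquad \mathbb E\,y_{(Z_A,A,I)}=\mu_A\lambda_A.\tag{8}$$

The ratio of these means is $g_a\mathcal M_S[a]$, with $g_a=\mu_{\mathrm{supp}P}/\mu_A\in[2^{-|S|},2^{|S|}]$. This is the coefficient of $G^{-1}\mathcal M_SG$. Since $g_a$ factorizes over sites, the same rescaling applies to cumulants.

The denominator cannot be too small. Equation (2) implies $\|\kappa_B\|\le1$, and therefore

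$$\sum_{B\ni i,\ |B|\ge2}4^{|B|}\|\kappa_B\|\le\frac18.\tag{9}$$

We claim that $\lambda_A\ge\lambda_{A\setminus i}/4>0$ for every $i\in A$. By (A2), $\lambda_{\{i\}}=2F_i-1\ge1/2$. Induction on $|A|$ in Eq. (3) then gives

$$\frac{\lambda_A}{\lambda_{A\setminus i}}\ge\frac12-\sum_{B\ni i,\ |B|\ge2}4^{|B|-1}\|\kappa_B\|\ge\frac14.\tag{10}$$

Consequently $\mu_A\lambda_A\ge8^{-|A|}$.

### Error analysis and proof of Theorem 1

*Sampling.* Let $\zeta=\eta/(24\cdot192^k)$. Each $|y_a|$ is at most $9^k$. By Hoeffding's inequality and a union bound, all averages are within $\zeta$ of their means, with probability at least $1-\delta$, if

$$T=\Big\lceil1152\cdot12^{6k}\eta^{-2}\ln\frac{2\cdot32^k|\mathcal F|}{\delta}\Big\rceil.\tag{11}$$

We condition on this event.

*Reduced instruments.* For the analysis only, divide the ratios of step 3 by $g_a$, and call the resulting maps $\tilde{\mathcal M}_S$. Every empirical denominator is at least $8^{-k}/2$. Using Eq. (8) and $|\mathcal M_S[a]|\le1$, we find

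$$|\tilde{\mathcal M}_S-\mathcal M_S|_\infty\le\frac{(2^k+1)\zeta}{8^{-k}/2}\le\xi:=\frac{\eta}{6\cdot12^k}.$$

*Cumulants.* Fix $B\in\mathcal F$ and work on its subsets. Write $\tilde{\mathbf m}=(\tilde{\mathcal M}_S)_S$ and $f=\mathbf m^{-1}(\tilde{\mathbf m}-\mathbf m)$. Then $\log\tilde{\mathbf m}-\kappa=\log(1+f)$.

Apply the recursion (3) to $\mathbf m^{-1}=e^{-\kappa}$. With Eq. (9), it gives $\|(\mathbf m^{-1})_S\|\le(9/8)^{|S|}\le2^{|S|}$. Thus $f_\emptyset=0$ and $|f_S|_\infty\le3^{|S|}\xi$.

There are at most $j^k\le2^{k(j-1)}$ ordered decompositions of $B$ into $j$ parts. Since $2^k\xi\le1/2$,

$$|(\log\tilde{\mathbf m})_B-\kappa_B|_\infty\le3^k\xi\sum_{j\ge1}(2^k\xi)^{j-1}\le\frac{\eta}{3\cdot4^k}.$$

Restoring the factor $g_a$, each coefficient computed in step 3 is within $\theta$ of $c=g_a\kappa_B[a]$.

*Thresholding.* If a coefficient is retained, then $|c|>\theta$ and its error is at most $\theta$. If it is discarded, its error is $|c|\le3\theta$. In both cases the error is at most $\min(|c|,3\theta)$.

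Define $e_B=G\hat\kappa_BG^{-1}-\kappa_B$. Dividing by $g_a$ and using Eq. (7), we obtain for $B\in\mathcal F$

$$\|e_B\|\le32^{|B|}\min(\|\kappa_B\|,\eta)\le32^{|B|}\|\kappa_B\|^p\eta^{1-p}.$$

We sum the singletons directly. For larger sets we use $32^{|B|}\le8^k4^{s(B)}$ and Eq. (2). This gives

$$\sum_{B\in\mathcal F}\|e_B\|\le N\eta^{1-p}\Big(32+\frac{8^k}8\Big)\le5\cdot8^kN\eta^{1-p}=\frac\varepsilon2.\tag{12}$$

*Truncation.* For $B\notin\mathcal F$ we have $e_B=-\kappa_B$, and Eq. (2) gives $\|\kappa_B\|\le4^{-k/p}\le\varepsilon/N$. Therefore

$$\sum_{B\notin\mathcal F}4^{s(B)}\|e_B\|\le\frac N8\,4^{-k(1-p)/p},\qquad\sum_{B\notin\mathcal F}\|e_B\|\le\frac N8\,4^{-k/p}\le\frac\varepsilon8.\tag{13}$$

By Lemma 1, the final error is at most $e^{5\varepsilon/8}-1\le\varepsilon$.

*Cost.* We have $4^k\le4(N/\varepsilon)^p$ and $12^6<4^{10.76}$. Hence

$$12^{6k}\eta^{-2}=O_p\big((N/\varepsilon)^{2+15.76p/(1-p)}\big).$$

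Since $|\mathcal F|\le(N+1)^k$, the slack between $15.76$ and $16$ absorbs the logarithms of $N/\varepsilon$ in Eq. (11).

A connected set of at most $k$ sites is covered by a walk of at most $2k$ steps. The family $\mathcal F$ can therefore be listed in time $\mathrm{poly}(N)(2\Delta)^{O(k)}$. Each set has at most $32^k$ labels, and Eq. (3) costs $2^{O(k)}$ operations per label. ∎

### Proof of the corollary

Let $q(\Phi)$ be either $F$ or $Q$ evaluated on a map $\Phi$. This functional is linear, multiplicative under tensor products, and bounded in modulus by $\|\Phi\|$. Its value on each $\mathcal M_{\{i\}}$ is at least $1/2$.

The induction in Eq. (10) therefore gives $0<q(\mathcal M_{[N]\setminus S})\le4^{|S|}q(\mathcal M)$. By Eq. (4), the relative error of $q(G\hat{\mathcal M}G^{-1})$ is at most $\exp(\sum_B4^{|B|}\|e_B\|)-1$.

Run the protocol with accuracy $\varepsilon'=N(\varepsilon/6N)^{1/(1-p)}$. Equations (12) and (13) give $\sum_B4^{|B|}\|e_B\|\le3N(\varepsilon'/N)^{1-p}=\varepsilon/2$. Finally, $e^{\varepsilon/2}-1\le\varepsilon$. ∎

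### Proof of Theorem 2

We use Assouad's reduction to testing individual signs [22].

*Hard instances.* Set

$$\ell=\Big\lfloor\frac p5\log_2\frac N\varepsilon\Big\rfloor,\qquad b=\lfloor N/\ell\rfloor,\qquad h=\lceil b/8\rceil,\qquad\phi=\frac\varepsilon h .$$

For large $N$ we have $2\le\ell\le N$ and $\phi\le16\ell\varepsilon/N$. Choose $b$ disjoint intervals $X$ of the chain, each containing $\ell-1$ control qubits and one target. For signs $\nu_{X,x}=\pm1$, let

$$H_X=\sum_{x\in\{0,1\}^{\ell-1}}\nu_{X,x}|x\rangle\langle x|\otimes\sigma_y,\qquad U_\nu=\bigotimes_Xe^{-i\phi H_X}.$$

The instrument $\mathcal M_\nu$ applies $U_\nu$ and then measures all qubits projectively. It has $J_X\le2\phi$, and

$$16^\ell(2\phi)^p\le(32\ell)^p(N/\varepsilon)^{-p/5}\le1/20$$

for $N\ge N_0(p)$. Also $F_i\ge\cos^2\phi\ge3/4$. Thus (A1) and (A2) hold.

*Separation.* Suppose $\nu$ and $\nu'$ differ in at least $h$ intervals. In $h$ of them, prepare the controls in a string $x$ on which the signs differ.

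Let $|\psi\rangle$ be the product state of those $h$ targets with $\sigma_y$ eigenvalues $\nu_{X,x}$. Prepare the targets in $(|\psi\rangle+i\sigma_z^{\otimes h}|\psi\rangle)/\sqrt2$. The parity of their outcomes has mean $-\sin(2h\phi)$ under $\nu$ and $+\sin(2h\phi)$ under $\nu'$. Hence

$$\|\mathcal M_\nu-\mathcal M_{\nu'}\|\ge2\sin(2\varepsilon)>2\varepsilon .$$

Round the protocol's estimate to the nearest $\mathcal M_{\hat\nu}$. With probability at least $2/3$, fewer than $b/8$ intervals contain a wrong sign. The expected fraction of wrong signs is thus at most $\frac23\cdot\frac18+\frac13=\frac5{12}$.

Let $\mathbb P_\nu$ be the law of the classical transcript, and let $\nu^j$ be $\nu$ with sign $j=(X,x)$ flipped. For uniform $\nu$, any estimate of sign $j$ errs with probability at least $\frac12[1-\mathbb E_\nu\mathrm{TV}(\mathbb P_\nu,\mathbb P_{\nu^j})]$, where TV is total variation distance. Averaging over $j$ gives

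$$\mathbb E_{\nu,j}\,\mathrm{TV}(\mathbb P_\nu,\mathbb P_{\nu^j})\ge\frac16.\tag{14}$$

*Information per use.* After each use, the register is in the recorded basis state. The input $\rho_t$ to use $t$ is therefore a function of the preceding transcript alone.

Let $q_t^j$ be the probability in $\rho_t$ that the controls of $X$ equal $x$. For each $X$, these probabilities sum to 1 over $x$. By Cauchy–Schwarz, the two outcome distributions for $\nu$ and $\nu^j$ have Bhattacharyya coefficient at least

$$\mathrm{Re}\,\mathrm{Tr}(\rho_tU_\nu^\dagger U_{\nu^j})=1-q_t^j(1-\cos2\phi)\ge1-2\phi^2q_t^j.$$

All other steps have the same conditional law under both hypotheses.

Halt the protocol before any use that would make $\sum_tq_t^j$ exceed $\beta=(24\phi)^{-2}$. We claim that, from a history with remaining budget $\beta'\le\beta$, the continuations have Bhattacharyya coefficient at least $1-2\phi^2\beta'$. This follows by backward induction from

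$$(1-2\phi^2q)\big(1-2\phi^2(\beta'-q)\big)\ge1-2\phi^2\beta'.$$

The halted transcripts are therefore within total variation distance $2\phi\sqrt\beta=1/12$. Halting changes this distance by at most the probability of halting under $\nu$, which Markov's inequality bounds. So

$$\mathrm{TV}(\mathbb P_\nu,\mathbb P_{\nu^j})\le\frac1{12}+\frac1\beta\,\mathbb E_{\mathbb P_\nu}\sum_{t\le T}q_t^j ,$$

where $T$ now denotes the number of uses. The average of the last term over $j$ is $T/(2^{\ell-1}\beta)$. Equation (14) then gives

$$T\ge\frac{2^{\ell-1}\beta}{12}=\Omega\Big(\frac{(N/\varepsilon)^{2+p/5}}{\ell^2}\Big).$$

This exceeds $(N/\varepsilon)^{2+p/6}$ for $N\ge N_0(p)$. ∎

These instances use many-body couplings. Taking $\ell=2$ instead gives $T=\Omega(N^2/\varepsilon^2)$ for pair couplings of strength at most $g$, whenever $64\varepsilon/N\le g\le1$.
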